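\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\Gl}{G_{\rm loc}}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of planar kinks]{\bf Orbital and mean asymptotic stability \\ of planar kinks in the cubic--quintic NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubic--quintic NLS equation has a kink that joins the vacuum to a nonzero equilibrium. Holmer, Kevrekidis, and Pelinovsky proved its orbital stability on the line. We study the planar kink under arbitrary perturbations of small excess energy. We prove orbital stability in $\R^2$, in $\R^3$, and on the cylinder $\R\times\T$ of any period. In $\R^2$ and $\R^3$, the kink is also asymptotically stable in the mean: modulo symmetries, the solution converges to it in $H^1_{\rm loc}$ along a set of times of density one. No symmetry, weighted decay, or spectral hypothesis is imposed. On the cylinder, asymptotic stability fails for every period.
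\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}

An NLS equation that is focusing at small amplitudes and defocusing at large amplitudes describes a medium with two phases, a vacuum and a liquid. Such models are used for optical beams and quantum droplets \cite{MBKK}. The two phases coexist at one value of the frequency, and they are then joined by a kink.

Holmer, Kevrekidis, and Pelinovsky \cite{HKP} proved that this kink is orbitally stable on the line, in a weighted distance adapted from \cite{GS}. Its pinning by external potentials, also on the line, was studied in \cite{KP}.

In two and three dimensions, the kink is a flat interface. Unlike many solitary waves \cite{RT}, it has no growing transverse modes. This was shown in \cite{MBKK}, where its robustness was also observed numerically; see \cite{BDDJ} for related spectral results on Korteweg fluids. It is asserted in \cite{HKP}, without details, that nonlinear stability under transversely periodic perturbations follows from the theorem on the line. We know of no earlier nonlinear stability result in $\R^2$ or $\R^3$.

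For the $\phi^4$ wave equation, asymptotic stability of planar kinks was proved by Cuccagna \cite{Cuc} in three dimensions, and by Chen and Yang \cite{CY} for odd perturbations in two dimensions. Oddness pins the interface, but the NLS kink has no such symmetry. Its perturbations include capillary waves on the interface and sound waves in the liquid, neither of which has a spectral gap. Moreover, the displacement of the interface and the phase may be unbounded in space at finite energy.

\subsection{Main results}

Let $Y$ be one of $\{0\}$, $\R$, $\R^2$, $\T_L=\R/L\mathbb Z$, and let $n=\dim Y$. For $(x,y)\in\R\times Y$, we consider the equation normalized as in \cite{HKP},
\begin{equation}\label{NLS}
i\psi_t=\Delta\psi-\psi+4|\psi|^2\psi-3|\psi|^4\psi=\Delta\psi-W'(|\psi|^2)\psi,\qquad W(s)=s(1-s)^2 .
\end{equation}
The kink is $\phi(x)=(1+e^{-2x})^{-1/2}$, and it satisfies $\phi'=\phi(1-\phi^2)$. If $f(-\infty)=0$ and $|f(+\infty)|=1$, then completing the square as in \cite{Bog} gives
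\begin{equation}\label{bog}
\int_\R\left[|f'|^2+W(|f|^2)\right]dx=\frac12+\int_\R\left|f'-(1-|f|^2)f\right|^2dx .
\end{equation}
The energy in excess of that of the planar kink is therefore
\[
\D(\psi)=\int_{\R\times Y}\left(|q|^2+|\nabla_y\psi|^2\right)dx\,dy,\qquad q:=\psi_x-(1-|\psi|^2)\psi .
\]
The energy space $\mathcal E$ consists of those $\psi\in H^1_{\rm loc}$ for which $\D(\psi)<\infty$ and, for almost every $y$, $\psi(-\infty,y)=0$ and $|\psi(+\infty,y)|=1$. It contains $\phi+H^1$, and $\D(\phi+h)\le C\|h\|_{H^1}^2$ if $\|h\|_{H^1}\le1$. The distance used in \cite{HKP} is
\[
\rho_R(f,\phi)=\|f'-\phi'\|_{L^2(\R)}^2+\int_\R\min\Big\{1,\frac{1-\phi^2(x)}{1-\phi^2(R)}\Big\}|f-\phi|^2dx+\big\||f|^2-\phi^2\big\|^2_{L^2(R,\infty)} .
\]

\begin{theorem}\label{th1}
There is $\epsilon_0>0$ such that every $\psi_0\in\mathcal E$ with $\D(\psi_0)\le\epsilon_0^2$ generates a unique solution of \eqref{NLS} with $\psi-\psi_0\in C(\R,H^1)$ and $\psi\in L^4_{\rm loc}(\R,L^\infty)$. There are real $C^1$ functions $\alpha_0(t,y)$, $\beta(t,y)$ such that, for all $R\in\R$ and $t\in\R$,
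\begin{equation}\label{orbital}
\int_Y\Big[\rho_R\big(e^{-i\alpha_0}\psi(t,\cdot+\beta,y),\phi\big)+|\nabla_{t,y}\alpha_0|^2+|\nabla_{t,y}\beta|^2\Big]dy+\|\nabla_y\psi(t)\|_{L^2}^2\le C_R\,\D(\psi_0).
\end{equation}
If $Y=\T_L$ with $L\ge1$, then $\epsilon_0$ and $C_R$ do not depend on $L$.
\end{theorem}

On the line, $q=(\psi-\phi)'-(1-\phi^2)(\psi-\phi)+(|\psi|^2-\phi^2)\psi$, so $\D(\psi)\le C_R\,\rho_R(\psi,\phi)$ whenever $\rho_R\le1$. Thus the case $Y=\{0\}$ contains \cite[Theorem 1]{HKP}, for every $R$.

Our main result says that in the whole space the perturbation leaves every bounded region. We write $B_A$ for the ball of radius $A$ centered at the origin.

\begin{theorem}\label{th2}
Let $Y=\R$ or $Y=\R^2$. There is $\epsilon_1\in(0,\epsilon_0]$ with the following property. For $A>0$ and $y_0\in Y$, set
\[
d_A(t)=\big\|e^{-i\alpha_0(t,y_0)}\psi\big(t,\cdot+\beta(t,y_0),\cdot+y_0\big)-\phi\big\|^2_{H^1(B_A)}+|\partial_t\alpha_0(t,y_0)|+|\partial_t\beta(t,y_0)| .
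\]
Then, for every $A>0$,
\begin{equation}\label{asymp}
\lim_{T\to\infty}\frac1T\int_{t_0}^{t_0+T}d_A(t)\,dt=0,
\end{equation}
uniformly in $t_0\in\R$, in $y_0\in Y$, and over all solutions with $\D(\psi_0)\le\epsilon_1^2$. In particular, for each solution and each $y_0$ there is a set of times of density one along which $d_A(t)\to0$ as $t\to\infty$ for every $A$.
\end{theorem}

Consequently there are no small breathers on the interface, and $\alpha_0(t,y_0)$ and $\beta(t,y_0)$ are $o(t)$. We do not obtain a rate in \eqref{asymp}, and we do not prove convergence along \emph{all} times $t\to\infty$. Both questions are left open.

On a cylinder, even the averaged statement is false.

\begin{theorem}\label{th3}
Let $Y=\T_L$ with any $L>0$. There are $A,c>0$ and $k\in\frac{2\pi}{L}\mathbb N$ such that, for all small $\epsilon>0$, the solution with $\psi_0=\phi+\epsilon\phi'e^{iky}$ satisfies
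\[
\inf_{\alpha,\beta\in\R}\big\|\psi(t)-e^{i\alpha}\phi(\cdot-\beta)\big\|_{L^2((\beta-A,\beta+A)\times\T_L)}\ge c\,\epsilon\qquad\text{for all }t\in\R .
\]
\end{theorem}

\subsection{Methodology and organization of the paper}

Theorem \ref{th1} is proved in Section \ref{sec2}. The identity \eqref{bog} replaces the spectral analysis of \cite{HKP} by the integration of a first-order equation. We then modulate the position along the interface and the phase throughout the liquid.

Theorem \ref{th2} is proved in Section \ref{sec3} by a Liouville theorem, in the spirit of the work on dark solitons in \cite{BGS,GS}. Instead of compact solutions, we classify the invariant measures of the flow in the local topology. Such measures were used to study convergence at most times in extended dissipative systems \cite{GaS}. Time derivatives of bounded quantities have mean zero, which allows us to use virial identities with unbounded weights.

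The virial identity along the interface is related to the Morawetz inequality for capillary water waves \cite{AIT}. The key point is that the mean of the renormalized Lagrangian vanishes to second order. The virial identity across the interface is combined with a local estimate, as in \cite{KMM}. That estimate rests on the kink version of a transformation found by Martel \cite{Mar} for cubic--quintic solitons.

Theorem \ref{th3} is proved in Section \ref{sec4} by a form of Landau's critical velocity argument. The Cauchy problem is treated in Appendix \ref{app}.

We write $\|\cdot\|$ for the $L^2$ norm, and $(\cdot,\cdot)$ for the real $L^2$ product or the $H^1$--$H^{-1}$ duality.

\section{Proof of the orbital stability of planar kinks}\label{sec2}

\subsection{Coercivity of the energy}

The linearized operators factor as $\mathcal L_\pm=-\partial_x^2+P_\pm=S_\pm^*S_\pm$, where $P_+=1-12\phi^2+15\phi^4$, $P_-=1-4\phi^2+3\phi^4$, and
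\[
S_+=\partial_x-(1-3\phi^2)=\phi'\,\partial_x\frac1{\phi'},\qquad S_-=\partial_x-(1-\phi^2)=\phi\,\partial_x\frac1\phi .
\]

\begin{lemma}\label{lem1}
Let $f\in H^1_{\rm loc}(\R)$ satisfy $|f(b)|=\phi(0)$, and let $g=f'-(1-|f|^2)f$ be small in $L^2(\R)$. Then $f\neq0$ on $[b,\infty)$. With $\vartheta(x)=\arg f(\max\{x,b\})$, we have, uniformly in $A\in[0,\infty]$,
\[
\|f-e^{i\vartheta}\phi(\cdot-b)\|_{H^1(b-A,\infty)}+\|\vartheta'\|\lesssim\|g\|_{L^2(b-A,\infty)} .
\]
\end{lemma}

\begin{proof}
Take $b=0$ and write $e^{-i\vartheta}f=\phi+h$ with $h=h_1+ih_2$. Then $h(0)=0$, $h_2=0$ for $x>0$, and $\vartheta'=0$ for $x<0$. On the maximal interval around $0$ where $|h|\le1/4$,
\[
S_+h_1+iS_-h_2+i\vartheta'|f|=e^{-i\vartheta}g+O(|h|^2),\qquad |\vartheta'|\lesssim|g| .
\]
We have $\phi'(x)/\phi'(s)\lesssim e^{-|x-s|}$ for $s$ between $0$ and $x$, and $\phi(x)/\phi(s)\lesssim e^{-|x-s|}$ for $x<s<0$. Hence
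\[
|h(x)|\lesssim\Big|\int_0^xe^{-|x-s|}\big(|g|+|h|^2\big)(s)\,ds\Big| .
\]
By continuity, the interval is $\R$ and $\|h\|_{L^\infty}\lesssim\|g\|$. Young's inequality now bounds $h$ by $g$ in $L^2(J)$ for every interval $J\ni0$, and the differential equation bounds $h'$.
\end{proof}

Functions on $\T_L$ are viewed as periodic functions on $\R$.

\begin{lemma}\label{lem2}
Let $\psi\in\mathcal E$ with $\D(\psi)$ small, and let $B\subset\R^n$ be a ball of radius $2$. Let $f(x)$ be the average of $\psi(x,\cdot)$ over $B$. Then Lemma \ref{lem1} applies to $f$ and, uniformly in $A\in[0,\infty]$,
\[
\|\psi-f\|_{H^1(\Omega_A)}+\|f-e^{i\vartheta}\phi(\cdot-b)\|_{H^1(b-A,\infty)}+\|\vartheta'\|\lesssim\|(q,\nabla_y\psi)\|_{L^2(\Omega_A)},
\]
where $\Omega_A=(b-A,\infty)\times B$. The same holds for $B=\T_L$, with constants depending on $L$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Let $J$ be a unit interval, and take norms over $J\times B$. By \eqref{bog}, $\|\psi\|_{H^1}\lesssim1$, so $|f|\lesssim1$. Put $h=\psi-f$ and $e=\|(q,\nabla_y\psi)\|$. The Poincar\'e inequality and the anisotropic Sobolev inequality give
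\[
\|h\|\lesssim e,\qquad\|h\|_{L^6}^3\lesssim(\|h\|+\|h_x\|)(\|h\|+\|\nabla_yh\|)^2\lesssim e .
\]
With $g$ as in Lemma \ref{lem1}, we have $q=g+h_x+O(|h|+|h|^3)$. Averaging over $B$ gives $\|g\|\lesssim e$, and then $\|h\|_{H^1}\lesssim e$. We now sum over $J$. Since $h(\cdot,y)\in H^1(\R)$ for almost every $y$, we have $f(-\infty)=0$ and $|f(+\infty)|=1$. Thus a point $b$ with $|f(b)|=\phi(0)$ exists, and Lemma \ref{lem1} applies.
\end{proof}

\subsection{Decomposition near the kink orbit}

Fix a smooth $K\ge0$ of integral one, supported in the unit ball of $\R^{1+n}$. Put
\[
\Psi=K*\psi,\qquad\Psi_t=K*\big(-i\Delta\psi+iW'(|\psi|^2)\psi\big).
\]
We define $\beta(y)$, $\alpha(\xi,y)$, and $w(\xi,y)$ by
\begin{equation}\label{def}
\begin{gathered}
|\Psi(\beta(y),y)|=(K*\phi)(0),\qquad\alpha(\xi,y)=\arg\Psi\big(\beta(y)+\sqrt{1+\xi^2},y\big),\\
\psi(\xi+\beta(y),y)=e^{i\alpha(\xi,y)}\big(\phi(\xi)+w(\xi,y)\big).
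\end{gathered}
\end{equation}
Differentiating the first line expresses $\beta_t$ and $\alpha_t$ through $\Psi$ and $\Psi_t$. They are thus functions of $\psi$ at a single time, and they are the actual time derivatives along solutions.

Derivatives of $\psi$ are always taken in the variables $(t,x,y)$. Derivatives of all other functions of $\xi=x-\beta$ are taken in the variables $(t,\xi,y)$, and $\phi$ now stands for $\phi(\xi)$. In particular,
\begin{equation}\label{psiy}
e^{-i\alpha}\nabla_y\psi=\nabla_yw-(\phi'+w_\xi)\nabla\beta+i(\phi+w)(\nabla_y\alpha-\alpha_\xi\nabla\beta).
\end{equation}
Set $\fa=(\alpha_t,\nabla\alpha,\nabla^2\alpha)$, $\fb=(\beta_t,\nabla\beta,\nabla^2\beta)$, and
\[
G=\|\nabla w\|^2+\|\phi w\|^2+\|\fa\|^2_{H^2(\R\times Y)}+\|\fb\|^2_{H^2(Y)} .
\]
This quantity omits the mass of $w$ in the vacuum, which virial identities do not control.

\begin{proposition}\label{prop1}
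Let $\psi\in\mathcal E$ with $\D(\psi)\le\epsilon^2$ and $\epsilon$ small. Then \eqref{def} defines a unique smooth function $\beta$, and a smooth function $\alpha$ that is unique up to a constant in $2\pi\mathbb Z$. Moreover,
\begin{gather}
\|w\|_{H^1}^2+G\lesssim\D(\psi),\label{coer1}\\
G\lesssim\|q\|^2_{L^2(\xi>-5)}+\|\nabla_y\psi\|^2+\|w_\xi\|^2_{L^2(\xi<0)} .\label{coer2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\Phi=e^{ic}\phi(x-c')$ be a flat kink with $\|\psi-\Phi\|_{H^1(\mathcal Q)}\le1$ on a set $\mathcal Q$. Since $\Phi$ is stationary and $H^1\subset L^5$ locally, at points at distance at least $1$ from the complement of $\mathcal Q$ we have
\begin{equation}\label{lip}
|\partial^\gamma(\Psi-K*\Phi)|+|\partial^\gamma\Psi_t|\lesssim_\gamma\|\psi-\Phi\|_{L^2(\mathcal Q)}+\|\psi-\Phi\|^2_{H^1(\mathcal Q)}
\end{equation}
for all spatial derivatives $\partial^\gamma$.

Fix $y_0$, and apply Lemma \ref{lem2} to the ball $B$ centered at $y_0$. For $s\in\R$, put
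\[
\Phi_s=e^{i\vartheta(b+s)}\phi(x-b),\qquad e(s)=\|\psi-\Phi_s\|_{H^1(\{|x-b-s|<4\}\times B)} .
\]
By Lemma \ref{lem2}, $e(s)\lesssim\epsilon$ and
\begin{equation}\label{es}
\int_\R e^2ds\lesssim\|(q,\nabla_y\psi)\|^2_{L^2(\Omega_\infty)},\qquad e(0)^2+\int_0^\infty e^2ds+\|\vartheta'\|^2\lesssim\|(q,\nabla_y\psi)\|^2_{L^2(\Omega_4)} .
\end{equation}
The function $K*\phi$ is positive and has a positive derivative. By \eqref{lip}, for $|y-y_0|\le1$ the function $|\Psi(\cdot,y)|$ takes the value $(K*\phi)(0)$ exactly once, and does so transversally. It is bounded below to the right of that point. Hence $\beta$ and $\alpha$ are well defined.

The argument of $K*\Phi_s$ is constant and its modulus is independent of $y$. So \eqref{lip} also gives, for $|y-y_0|\le1$ and $|\xi-s|\le1$,
\begin{equation}\label{pointwise}
|\beta-b|+|\partial^\gamma\fb|\lesssim_\gamma e(0),\qquad|\alpha-\vartheta(b+|s|)|+|\partial^\gamma\fa|\lesssim_\gamma e(|s|)+e(0)\,e(|s|)\lesssim e(|s|),
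\end{equation}
for a suitable branch of $\vartheta$. On the same set,
\[
\|w\|_{H^1}\lesssim e(s)+\phi'(s)e(0)+\phi(s)\big(e(|s|)+|\vartheta(b+|s|)-\vartheta(b+s)|\big).
\]
The last difference vanishes for $s\ge0$. For $s<0$ it is at most $|s|^{1/2}\|\vartheta'\|$, and $\phi(s)\le e^s$. We square, integrate in $s$ and $y_0$, and use \eqref{es}. This proves \eqref{coer1}. On the cylinder, $\alpha$ is periodic in $y$, because a nonzero winding number would contradict $\nabla\alpha\in L^2$.

Using only $s\ge0$, we bound $\|w\|^2_{H^1(\xi>0)}+\|\fa\|_{H^2}^2+\|\fb\|^2_{H^2}$ by the first two terms on the right of \eqref{coer2}. Formula \eqref{psiy} then bounds $\|\nabla_yw\|$. Finally, integration in $\xi$ gives $\|\phi w\|_{L^2(\xi<0)}\lesssim\|w_\xi\|_{L^2(\xi<0)}+\|w\|_{H^1(\xi>0)}$. This proves \eqref{coer2}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

By Appendix \ref{app}, the solution is global and $\D$ is conserved. Hence \eqref{coer1} holds at all times. Put $\alpha_0(t,y)=\alpha(t,0,y)$, so that
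\[
e^{-i\alpha_0}\psi-\phi=e^{i(\alpha-\alpha_0)}w+(e^{i(\alpha-\alpha_0)}-1)\phi,\qquad|\alpha-\alpha_0|\le|\xi|^{1/2}\|\alpha_\xi(\cdot,y)\|_{L^2(\R)} .
\]
The function $\phi'$ decays exponentially at both ends, and so does the product of $\phi^2$ with the weight in $\rho_R$. Also $\||\psi|^2-\phi^2\|\lesssim\|w\|_{H^1}$. Therefore \eqref{coer1} and the trace theorem give \eqref{orbital}. For $L\ge1$, a ball of radius $2$ covers $\T_L$ a bounded number of times, so the constants do not depend on $L$. \qed

\section{Proof of the asymptotic stability in the mean}\label{sec3}

In this section $Y=\R^n$ with $n\in\{1,2\}$.

\subsection{Invariant measures}

Consider the solutions with $\D\le\epsilon^2$, normalized by $\beta(0,0)=0$ and $\alpha(0,0,0)=0$. They are bounded in $L^\infty_{\rm loc}(\R,H^1_{\rm loc})$, and their time derivatives are bounded in $L^\infty_{\rm loc}(\R,H^{-1}_{\rm loc})$. Their closure $\mathcal M$ in $C_{\rm loc}(\R,L^2_{\rm loc})$ is therefore compact.

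The decomposition \eqref{def} with the bound \eqref{coer1} passes to the limit. So every $\psi\in\mathcal M$ is a weak solution of \eqref{NLS} with $\psi(t)\in\mathcal E$ and $\D(\psi(t))\le\epsilon^2$. It belongs to $L^4_{\rm loc}(\R,L^\infty)$ by \eqref{local}. The functions $\Psi$, $\Psi_t$, and hence $\alpha$, $\beta$, $\fa$, $\fb$, depend continuously on $\psi\in\mathcal M$, locally uniformly. Thus
\[
(\sigma_s\psi)(t,x,y)=e^{-i\alpha(s,0,0)}\psi\big(t+s,x+\beta(s,0),y\big)
\]
defines a continuous flow on $\mathcal M$.

\begin{proposition}\label{prop2}
If $\epsilon$ is small enough, the only $\sigma$-invariant Borel probability measure on $\mathcal M$ is the Dirac mass at $\phi$.
\end{proposition}

Fix an invariant measure. We write $\mean{\cdot}$ for the mean and put $\bar G=\mean G$. Constants do not depend on $\epsilon$ or on the measure. We write $X=o(\bar G)$ if $|X|\le\delta(\epsilon)\bar G$, where $\delta(\epsilon)\to0$ as $\epsilon\to0$, independently of the measure. Our aim is to show that $\bar G=o(\bar G)$.

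An \emph{observable} is a Borel function of $\psi(t)$ that is invariant under phase rotations and translations in $x$. Functions of $w$, $\fa$, $\fb$, and of spatial differences of $\alpha$ and $\beta$, are observables. If a bounded observable $F$ is Lipschitz along solutions, with a bounded derivative, then invariance gives
\begin{equation}\label{stat}
\mean{dF/dt}=0 .
\end{equation}
For example, $\mean{\alpha_t}$ is constant in space by \eqref{stat}, and it belongs to $L^2$. Hence $\mean{\alpha_t}=0$.

\subsection{Expansion of the equations}

Write $w=u+iv$ and
\begin{gather*}
\eta=|\psi|^2-\phi^2=2\phi u+|w|^2,\qquad U=u-\beta\phi',\qquad V=v+\alpha\phi,\\
q_1=S_+U=S_+u,\qquad q_2=S_-V=S_-v+\phi\alpha_\xi .
\end{gather*}
The functions
\begin{equation}\label{good}
\nabla w,\quad\phi w,\quad\fa,\quad e^{-|\xi|/8}w,\quad e^{-|\xi|/8}\fb
\end{equation}
have $L^2$ norms $O(G^{1/2})$. Since the space dimension is $2$ or $3$, the Gagliardo--Nirenberg inequalities and \eqref{coer1} give
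\[
\|w\|_{L^4}^2+\|w\|_{L^6}^3\lesssim\epsilon G^{1/2},\qquad\|w\|_{L^4}+\|w\|_{L^4_yL^2_\xi}\lesssim\epsilon,\qquad\|\fa\|_{L^2\cap L^\infty}+\|\fb\|_{L^2\cap L^\infty}\lesssim G^{1/2}\lesssim\epsilon .
\]
By H\"older's inequality,
\begin{equation}\label{cubic}
\int\Big[|\fa||w|^2+\phi|w|^3+|w|^4+|w|^6+(|\fa|+|\fb|)\big(|w||\nabla w|+|g_1||g_2|\big)\Big]\lesssim\epsilon G
\end{equation}
for any two functions $g_1,g_2$ from \eqref{good}. Every error $O(\epsilon G)$ below comes from these bounds.

We have $e^{-i\alpha}q=q_1+iq_2+\mathfrak r_1$ with $\mathfrak r_1=(i\alpha_\xi+\eta)w+\phi|w|^2$. By \eqref{psiy}, we also have $e^{-i\alpha}\nabla_y\psi=\nabla_yU+i\nabla_yV+\mathfrak r_2$. Here
\begin{equation}\label{rem}
\|\mathfrak r_1\|+\|\mathfrak r_2\|\lesssim\epsilon G^{1/2},\qquad\int|w||\mathfrak r_1|\lesssim\epsilon G .
\end{equation}
Since $q_1+iq_2+w$ is bounded by a sum of functions from \eqref{good}, it follows that
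\begin{equation}\label{Dexp}
\D=\|q_1\|^2+\|\nabla_yU\|^2+\|q_2\|^2+\|\nabla_yV\|^2+O(\epsilon G).
\end{equation}
Substituting \eqref{def} into \eqref{NLS} gives
\begin{equation}\label{sys}
U_t=-\mathcal L_-V+\Delta_yV+N_1,\qquad V_t=\mathcal L_+U-\Delta_yU+N_2 .
\end{equation}
Here $N_j=N_j^0+\partial_\xi N_j^1$, with $|N^1_j|\lesssim|\fb||\nabla w|$ and
\begin{equation}\label{N}
|N_j^0|\lesssim(|\fa|+|\fb|)(\phi|\fa|+|\nabla w|)+|\fa||w|+e^{-|\xi|}|\fb|^2+\phi|w|^2+|w|^3+|w|^5 .
\end{equation}
Therefore $w_t$ is bounded in $H^{-1}$, and for each fixed $m(\xi)\in W^{1,\infty}$,
\begin{equation}\label{Nest}
\|N_j\|_{H^{-1}}\lesssim\epsilon G^{1/2},\qquad|(N_j,mu)|+|(N_j,mv)|\lesssim\epsilon G .
\end{equation}

When large weights are present, we use the exact conservation laws instead of \eqref{sys}. Define
\begin{gather*}
j=\Im(\bar\psi\nabla\psi),\qquad\Sigma_{kl}=2\Re(\partial_k\bar\psi\,\partial_l\psi)+\ell\,\delta_{kl},\\
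\ell=\Im(\bar\psi\psi_t)-|\nabla\psi|^2-W(|\psi|^2)=-2|\psi|^4(1-|\psi|^2)-\tfrac12\Delta|\psi|^2 .
\end{gather*}
Since $W'(|\psi|^2)\psi\in L^1_{\rm loc}(\R,L^2_{\rm loc})$, mollification in space justifies the laws $\partial_t|\psi|^2=2\dv j$ and $\partial_tj=\dv\Sigma$. In the variables $(t,\xi,y)$, they read
\begin{align}
\eta_t&=\partial_\xi\big(\beta_t|\psi|^2+2j_x-2j_y\cdot\nabla\beta\big)+2\dv_yj_y,\label{mass}\\
\partial_tj_k&=\partial_\xi\big(\beta_tj_k+\Sigma_{kx}-\Sigma_{ky}\cdot\nabla\beta\big)+\dv_y\Sigma_{ky},\label{mom}
\end{align}
where the subscripts of $j$ and $\Sigma$ denote components. We have
\begin{equation}\label{j}
\begin{gathered}
j_x=\phi q_2+J,\qquad J=\Im(\bar ww_\xi)+\eta\alpha_\xi,\\
j_y=\phi\nabla_yV+\Im(\bar w\nabla_yw)+\eta\nabla_y\alpha-j_x\nabla\beta,
\end{gathered}
\end{equation}
and
\begin{equation}\label{sympl}
\Im(\bar\psi\psi_t)+\beta_tj_x=\phi V_t+\varpi,\qquad\varpi:=\eta\alpha_t+uv_t-vu_t .
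\end{equation}
By \eqref{stat} and $\mean{\alpha_t}=0$, we have $\mean{V_t}=0$. Applying \eqref{stat} to $(u,v)$, and then pairing the second equation in \eqref{sys} with $u$, we obtain
\begin{equation}\label{uid}
\mean{\int\varpi}=2\mean{(u,V_t)}+O(\epsilon\bar G)=2\mean{\|q_1\|^2+(\nabla_yu,\nabla_yU)}+O(\epsilon\bar G).
\end{equation}

\subsection{Virial identity along the interface}

Fix nonnegative functions $\zeta\in C_c^\infty(\R)$ and $\omega\in C^\infty_c(\R^n)$, both equal to $1$ near the origin. Put $\chi=\frac1n\dv(y\,\omega)$, so that $\chi=1$ near the origin and $\int\chi=0$. Set
\[
\zeta_M=\zeta(\xi/M),\qquad\omega_r=\omega(y/r),\qquad\chi_r=\chi(y/r),\qquad[f]=\frac{\int\omega_rf\,dy}{\int\omega_r\,dy}.
\]
Two observations serve to remove the cutoffs.

\begin{itemize}
\item[(a)] Over a bounded set of $y$, the fluxes in \eqref{mom} are sums of terms bounded in $L^1+L^2$ and first derivatives of such terms. When they are paired with $\zeta_M'$ times a smooth compactly supported function of $y$, the result is $O(M^{-1/2})$.
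\item[(b)] Call a family $f_r$ \emph{negligible} if it is bounded in $L^2\cap L^\infty$, uniformly in $r$ and $\psi$, and tends to zero locally uniformly as $r\to\infty$. Then $\mean{\int f_rg}\to0$ for every $g$ bounded in $L^1+L^2$, by dominated convergence.
\end{itemize}
If $f$ is bounded in $L^2\cap L^\infty$, then $\chi_r[f]$ and $\omega_r[f]$ are negligible. If $\nabla_yf$ is bounded in $L^2\cap L^\infty$, then $(f-[f])\nabla\chi_r$ and $(f-[f])\nabla\omega_r$ are negligible, by the Poincar\'e inequality.

\begin{lemma}\label{lem3}
We have $\mean{\|\nabla_y\psi\|^2+\|\nabla_yU\|^2+\|\nabla_yV\|^2}\lesssim\epsilon\bar G$.
\end{lemma}

\begin{proof}
\emph{Step 1: the virial identity.} Test the $y$ components of \eqref{mom} with $y\,\omega_r\zeta_M$ and take the mean. Letting $M\to\infty$ and then $r\to\infty$, we obtain from (a)
\begin{equation}\label{vir}
2\mean{\|\nabla_y\psi\|^2}+n\,\mathcal S=0,\qquad\mathcal S:=\lim_{r\to\infty}\lim_{M\to\infty}\mean{\int\chi_r\zeta_M\,\ell}.
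\end{equation}
In view of \eqref{rem}, it suffices to prove that $\mathcal S=O(\epsilon\bar G)$. By \eqref{sympl},
\[
\ell=\phi V_t+\varpi-\beta_tj_x-|q|^2-|\nabla_y\psi|^2-\partial_\xi\big(|\psi|^2-\tfrac12|\psi|^4\big).
\]
The first term has mean zero. As $M\to\infty$, the last term contributes $-\frac12\int\chi_r\,dy=0$.

To treat $\beta_tj_x$, we introduce the following functions of $(t,y)$:
\[
a_M=\int(\zeta_M\phi^2)'\alpha\,d\xi,\quad a=\int(\phi^2)'\alpha\,d\xi,\quad\Pi=\int(J-2\phi'v)\,d\xi,\quad\mathcal T=\int\Sigma_{xy}\,d\xi .
\]
The functions $\Pi$ and $\mathcal T$ are bounded in $L^1+L^2$. By \eqref{j}, $\int\zeta_Mj_x\,d\xi+a_M\to\Pi$ in $L^1+L^2$. Also $\nabla_{t,y}(a_M-a)=O(M^{-1/2})$ in $L^2$. By \eqref{cubic} and \eqref{rem},
\begin{equation}\label{PiT}
\int\beta_t\Pi\,dy=-2(\beta_t\phi',v)+O(\epsilon G),\qquad\int\nabla\beta\cdot\mathcal T\,dy=2(\phi'\nabla\beta,\nabla_yU)+O(\epsilon G).
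\end{equation}
Thus
\begin{equation}\label{S}
\mathcal S=\Gamma-\mean{\D},\qquad\Gamma:=\mean{\int\varpi}-\mean{\int\beta_t\Pi\,dy}+\Lambda,
\end{equation}
where
\[
\Lambda=\lim_{r\to\infty}\lim_{M\to\infty}\mean{\int\chi_r\beta_ta_M\,dy}.
\]
The limit exists by Steps 2 and 3. We compute $\Gamma$ in two ways.

\emph{Step 2: conservation of normal momentum.} Let $f(t,y)$ be a bounded observable with bounded $f_t$, smooth in $y$ and supported in a fixed ball. Test the $x$ component of \eqref{mom} with $f\zeta_M$ and let $M\to\infty$. This gives
\begin{equation}\label{aid}
\mean{\int fa_t\,dy}=\mean{\int(\nabla f\cdot\mathcal T-f_t\Pi)\,dy}.
\end{equation}
For $\nu\in\{\chi,\omega\}$, put
\[
I_r(\nu)=\mean{\int\nu_r\beta_t(a-[a])\,dy}.
\]
Since $\int\chi_r=0$, the quantity $m_r=\int\chi_r\beta\,dy/\int\omega_r\,dy$ is a bounded observable, with $|m_r|\lesssim r^{1-n/2}$ and $|\dot m_r|\lesssim r^{-n/2}$. The function $a_M=-\int\zeta_M\phi^2\alpha_\xi\,d\xi$ is also a bounded observable. Applying \eqref{stat} to $m_r[a_M]$, we get
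\[
\lim_{M\to\infty}\mean{\int\chi_r\beta_ta_M\,dy}=I_r(\chi)-\mean{\int m_r\omega_ra_t\,dy}.
\]
The last term tends to zero as $r\to\infty$ by \eqref{aid}, because $m_r\nabla\omega_r$ and $\dot m_r\omega_r$ are negligible. Hence $\Lambda=\lim I_r(\chi)$.

Next, \eqref{stat} gives $I_r(\omega)=-\mean{\int\omega_r(\beta-[\beta])a_t\,dy}$. By \eqref{aid} and (b),
\begin{equation}\label{Iomega}
\lim_{r\to\infty}I_r(\omega)=\mean{\int(\beta_t\Pi-\nabla\beta\cdot\mathcal T)\,dy}.
\end{equation}

\emph{Step 3: conservation of mass.} Test \eqref{mass} with $\theta=\nu_r\zeta_M(\alpha-[\alpha])$, where $\nu\in\{\chi,\omega\}$. With $\mathcal J=\beta_t\eta+2j_x-2j_y\cdot\nabla\beta$, we obtain
\[
\mean{\int\beta_t(\phi^2)'\theta}=\mean{\int\big(\mathcal J\theta_\xi+2j_y\cdot\nabla_y\theta-\eta\theta_t\big)}.
\]
As $M\to\infty$, the left side tends to $I_r(\nu)$. On the right, $\mathcal J$, $j_y$, and $\eta$ are bounded in $L^1+L^2$. The term $\nu_r\zeta_M'(\alpha-[\alpha])$ is $O_r(M^{-1})$ in $L^2\cap L^\infty$. After it is dropped and $\zeta_M$ is replaced by $1$, the derivatives of $\theta$ differ from those of $\alpha$ by negligible families. Therefore
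\[
\lim_{r\to\infty}I_r(\nu)=\mean{\int\big(\mathcal J\alpha_\xi+2j_y\cdot\nabla_y\alpha-\eta\alpha_t\big)}
\]
for both choices of $\nu$. In particular, the limit \eqref{Iomega} equals $\Lambda$. By \eqref{j} and \eqref{cubic},
\begin{equation}\label{Lam}
\Lambda=2\mean{(\phi\alpha_\xi,q_2)+(\phi\nabla_y\alpha,\nabla_yV)-(u,\phi\alpha_t)}+O(\epsilon\bar G).
\end{equation}

\emph{Step 4: equipartition.} Inserting \eqref{Iomega}, \eqref{PiT}, and \eqref{uid} into \eqref{S}, we get
\[
\Gamma=2\mean{\|q_1\|^2+\|\nabla_yU\|^2}+O(\epsilon\bar G).
\]
On the other hand, pairing the first equation in \eqref{sys} with $v$ gives
\[
\mean{(u,v_t)+(\beta_t\phi',v)}=\mean{(S_-v,q_2)+(\nabla_yv,\nabla_yV)}+O(\epsilon\bar G).
\]
Together with \eqref{Lam}, \eqref{PiT}, and the first equality in \eqref{uid}, this yields
\[
\Gamma=2\mean{\|q_2\|^2+\|\nabla_yV\|^2}+O(\epsilon\bar G).
\]
Averaging the two formulas and using \eqref{Dexp}, we find $\Gamma=\mean\D+O(\epsilon\bar G)$. Hence $\mathcal S=O(\epsilon\bar G)$.
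\end{proof}

\subsection{Spectral estimates}

For $p=(p_1,p_2):\R\to\mathbb C^2$, put
\[
\mathcal Ap=(-S_+S_-^*p_2,\ S_-S_+^*p_1),\qquad\|p\|_*^2=\|\phi p\|^2+\|p'\|^2_{H^{-1}} .
\]
The next lemma expresses the absence of internal modes, embedded eigenvalues, and a resonance at the vacuum threshold.

\begin{lemma}\label{lem4}
For all $A,\delta>0$ there is $C$ such that, for all $\tau\in\R$ and $p\in L^2(\R,\mathbb C^2)$,
\[
\|p\|_{H^{-1}(-A,A)}\le\delta\|p\|_*+C\|i\tau p-\mathcal Ap\|_{H^{-2}(\R)} .
\]
\end{lemma}

\begin{proof}
If this fails, there are sequences $\tau_m$ and $p^m$ with $\|p^m\|_{H^{-1}(-A,A)}=1$, $\|p^m\|_*\le1/\delta$, and $i\tau_mp^m-\mathcal Ap^m\to0$ in $H^{-2}$. A subsequence converges weakly in $L^2_{\rm loc}$, and strongly in $H^{-1}(-A,A)$, to some $p\ne0$ with $\|p\|_*<\infty$. If $|\tau_m|\to\infty$, division by $\tau_m$ would give $p=0$. Hence $\mathcal Ap=i\tau p$ for some $\tau\in\R$. We show that this is impossible.

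Let $S_0=-\partial_\xi+1+\phi^2$. Using $(\phi^2)'=2\phi^2(1-\phi^2)$, one checks that
\[
S_-S_+^*=-S_-^*S_0,\qquad S_-S_-^*=-\partial_\xi^2+1-\phi^4,\qquad S_0S_0^*=-\partial_\xi^2+1+3\phi^4 .
\]
Thus $i\tau p_1=S_0^*S_-p_2$ and $i\tau p_2=-S_-^*S_0p_1$. Put $f_1=S_0p_1$ and $f_2=\pm iS_-p_2$, with the sign of $\tau$. Then
\begin{equation}\label{coop}
f_1''=(1-\phi^4)f_1+|\tau|f_2,\qquad f_2''=(1+3\phi^4)f_2+|\tau|f_1 .
\end{equation}
Since $\|p\|_*<\infty$, we have $f_j\in H^{-1}(0,\infty)$ and $f_j'\in H^{-2}(\R)$.

If $\tau=0$, then $S_-^*f_1=S_0^*f_2=0$. Nonzero solutions of these equations grow exponentially at $-\infty$, so $f_1=f_2=0$.

Let $\tau\ne0$. At $+\infty$, the coefficient matrix in \eqref{coop} converges exponentially to a matrix with eigenvalues $2\pm\sqrt{4+\tau^2}$. The positive eigenvalue has an eigenvector with positive entries. By Levinson's theorem \cite[Ch.~3, Theorem 8.1]{CL}, there is a basis of solutions asymptotic to the exponential solutions of the limiting system. One of them decays, one grows, and two oscillate. So $(f_1,f_2)$ is a multiple of the decaying solution.

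Both components of the decaying solution are positive and decreasing for large $\xi$. By \eqref{coop}, they are convex as long as both are positive. Hence they remain positive and decreasing on all of $\R$, and their derivatives stay below a negative constant on $(-\infty,0)$. Since $f_j'\in H^{-2}(\R)$, the multiple is zero.

In both cases $S_0p_1=S_-p_2=0$. Neither equation has a nonzero solution in $L^2(0,\infty)$, so $p=0$, a contradiction.
\end{proof}

We now estimate the lower-order local quantity
\[
\Gl=\int e^{-|\xi|/2}\big(|w|^2+|\fa|^2+|\fb|^2\big)\,d\xi\,dy\lesssim G .
\]

\begin{lemma}\label{lem5}
We have $\mean{\Gl}=o(\bar G)$.
\end{lemma}

\begin{proof}
By \eqref{good}, the region $|\xi|>A$ contributes $O(e^{-A/4}G)$. It suffices to treat the region $|\xi|\le A$ for each fixed $A$. Put $I=(-A-5,A+5)$.

Let $\kappa\geq0$ be a mollifier in $y$ supported in the unit ball, and let $p=\kappa*_y(q_1,q_2)$. Then $\int\|p\|_*^2\,dy\lesssim G$ and $\|p\|\lesssim\epsilon$. Applying $S_+$ and $S_-$ to the two equations in \eqref{sys}, and using \eqref{Nest}, we get
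\[
\|p_t-\mathcal Ap\|_{L^2_yH^{-2}_\xi}\lesssim\|\nabla_yU\|+\|\nabla_yV\|+\epsilon G^{1/2}.
\]
Multiply $p$ by $\zeta(t/T)$, take the Fourier transform in $t$, and apply Lemma \ref{lem4} for each $(\tau,y)$. Then square, integrate, take the mean, divide by $T$, and let $T\to\infty$. The derivative of the cutoff contributes $O(T^{-2})$. By Lemma \ref{lem3}, for every $\delta>0$,
\begin{equation}\label{weak}
\mean{\int\|p\|^2_{H^{-1}(I)}dy}\le\big(C\delta^2+C_{A,\delta}\,\epsilon\big)\bar G .
\end{equation}

It remains to recover $w$, $\fa$, and $\fb$ from $p$. In the rest of the proof, constants depend on $A$, and $\epsilon$ is small in terms of $A$. Fix $y_0$, and let $\mathcal Q=I\times\{|y-y_0|<2\}$. Use the symmetries to arrange that $\beta(y_0)=\alpha(0,y_0)=0$. Put
\begin{align*}
\gamma&=\|w\|_{H^1(\mathcal Q)}+\|\nabla\alpha\|_{L^\infty(\mathcal Q)}+\|\nabla\beta\|_{L^\infty(\mathcal Q)},\\
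\lambda&=\|p(\cdot,y_0)\|_{H^{-1}(I)}+\|(\nabla_yU,\nabla_yV)\|_{L^2(\mathcal Q)} .
\end{align*}
Then $\gamma\lesssim\epsilon$ and $\int\gamma^2dy_0\lesssim G$. By the Poincar\'e inequality in $y$ and the formulas for $S_\pm$, there are constants $c_1,c_2=O(\gamma)$ such that
\[
\|U-c_1\phi'\|_{L^2(\mathcal Q)}+\|V-c_2\phi\|_{L^2(\mathcal Q)}\lesssim\lambda .
\]
Let $\mathcal Q'=\{|x|<A+4,\ |y-y_0|<2\}$. Taylor's formula in \eqref{def} gives $\psi=\phi+U+iV+O(\gamma^2)$ in $L^2(\mathcal Q')$, with all functions evaluated at $(x,y)$. Hence the flat kink $\Phi=e^{ic_2}\phi(x+c_1)$ satisfies
\[
\|\psi-\Phi\|_{L^2(\mathcal Q')}\lesssim\lambda+\gamma^2,\qquad\|\psi-\Phi\|_{H^1(\mathcal Q')}\lesssim\gamma .
\]
As in the proof of \eqref{pointwise}, the bound \eqref{lip} now gives
\[
|\beta+c_1|+|\alpha-c_2|+|\fa|+|\fb|\lesssim\lambda+\gamma^2\qquad\text{for }|\xi|\le A,\ |y-y_0|\le1 .
\]
The same bound follows for the $L^2$ norm of $w$ on this set. Squaring and integrating in $y_0$, we get
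\[
\int_{|\xi|\le A}\big(|w|^2+|\fa|^2+|\fb|^2\big)\lesssim\int\lambda^2dy_0+\epsilon^2G .
\]
The mean of the right side is $o(\bar G)$, by \eqref{weak} and Lemma \ref{lem3}.
\end{proof}

\subsection{Virial identity across the interface}

\begin{lemma}\label{lem6}
We have
\[
\mean{\int\big[u_\xi^2+\phi^2u^2+(v_\xi+\phi\alpha_\xi)^2+(1-\phi^2)v_\xi^2\big]}=o(\bar G).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem3} and \ref{lem5}, any quantity bounded by
\begin{equation}\label{err}
G^{1/2}\big(\Gl^{1/2}+\|\nabla_y\psi\|+\|\nabla_yU\|+\|\nabla_yV\|\big)+\epsilon G
\end{equation}
has mean $o(\bar G)$.

The $x$ component of \eqref{mom} reads $\partial_tj_x=\partial_\xi\Theta+\dv_y\Sigma_{xy}$. By \eqref{sympl} and $(\phi')^2=W(\phi^2)$, we have $\Theta=\phi V_t+2\phi'q_1+\Theta_2$, where
\begin{align*}
\Theta_2={}&\varpi+|w_\xi+i\alpha_\xi(\phi+w)|^2-P_+u^2-P_-v^2-2\phi'\alpha_\xi v\\
&-|\nabla_y\psi|^2-\Sigma_{xy}\cdot\nabla\beta+O\big(\phi|w|^3+|w|^4+|w|^6\big).
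\end{align*}
Let $Z=\xi\zeta_M$. For fixed $M$, the family $Z\nabla\omega_r$ is negligible, because $n\le2$. Testing with $Z\omega_r$ and using $\mean{V_t}=0$, we get
\[
\mean{\int Z'\omega_r\,(2\phi'q_1+\Theta_2)}\to0\qquad\text{as }r\to\infty .
\]
Since $S_+(Z\phi')=Z'\phi'$, testing the second equation in \eqref{sys} with $Z\phi'\omega_r$ gives in the same way
\[
\mean{\int Z'\omega_r\,\phi'q_1}+\mean{(N_2,Z\phi'\omega_r)}\to0\qquad\text{as }r\to\infty .
\]
We eliminate the term with $q_1$, let $r\to\infty$, and then let $M\to\infty$. The term $\varpi$ passes to the limit because $Z'\omega_rw\to w$ in $H^1$. The other terms are absolutely integrable. The result is
\[
\mean{\int\Theta_2}=2\mean{(N_2,\xi\phi')}.
\]
By \eqref{N}, the quantity $(N_2,\xi\phi')$ is bounded by \eqref{err}. Using \eqref{uid} and $\|q_1\|^2=\int(u_\xi^2+P_+u^2)$, we obtain
\begin{equation}\label{xvir}
\mean{\int\big[3u_\xi^2+P_+u^2+(v_\xi+\phi\alpha_\xi)^2-P_-v^2\big]}=o(\bar G).
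\end{equation}

Now let $m=1-\phi^2$, apply \eqref{stat} to $(mu,v)$, and use \eqref{sys} and \eqref{Nest}. The functions $m'$, $m\phi$, and $m\phi'$ are $O(e^{-|\xi|})$. So the terms $(mu,\phi\alpha_t)$, $(mv,\beta_t\phi')$, $(S_-(mv),\phi\alpha_\xi)$, and those containing $m'$ are bounded by \eqref{err}. So are the terms with derivatives in $y$. What remains is
\begin{equation}\label{equi}
\mean{\int m\big[u_\xi^2+P_+u^2-v_\xi^2-P_-v^2\big]}=o(\bar G).
\end{equation}
Subtracting \eqref{equi} from \eqref{xvir}, we find
\[
\mean{\int\big[(3-m)u_\xi^2+\phi^2P_+u^2+(v_\xi+\phi\alpha_\xi)^2+mv_\xi^2-\phi^2P_-v^2\big]}=o(\bar G).
\]
Since $\phi^2(P_+-4)$ and $\phi^2P_-$ are $O(e^{-2|\xi|})$, the lemma follows from Lemma \ref{lem5}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

We first prove Proposition \ref{prop2}. For $\xi>-5$,
\[
q_1^2+q_2^2\lesssim u_\xi^2+\phi^2u^2+(v_\xi+\phi\alpha_\xi)^2+e^{-|\xi|/2}v^2 .
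\]
For $\xi<0$, we have $|w_\xi|^2\lesssim u_\xi^2+(1-\phi^2)v_\xi^2$. So \eqref{coer2}, \eqref{rem}, and Lemmas \ref{lem3}, \ref{lem5}, and \ref{lem6} give $\bar G=o(\bar G)$. Since $\bar G$ is finite, $\bar G=0$ for all $\epsilon\le\epsilon_1$, where $\epsilon_1$ does not depend on the measure. For almost every element of $\mathcal M$, we then have $w=0$, and $\alpha$, $\beta$ are constant in space and time. This element is $\phi$, which proves the proposition.

Take $\epsilon=\epsilon_1$. The function
\[
F(\psi)=\|\psi(0)-\phi\|^2_{L^2(B_A)}+|\alpha_t(0,0,0)|+|\beta_t(0,0)|
\]
is continuous on $\mathcal M$ and vanishes at $\phi$. We claim that $T^{-1}\int_0^TF(\sigma_t\psi)\,dt\to0$ uniformly on $\mathcal M$. Otherwise, there are $T_m\to\infty$ and $\psi_m\in\mathcal M$ along which these averages stay above a positive number. A weak limit of the measures $T_m^{-1}\int_0^{T_m}\delta_{\sigma_t\psi_m}dt$ is then invariant and has $\mean F>0$. This contradicts Proposition \ref{prop2}.

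The class of solutions is invariant under translations in $t$ and $y$. We have therefore proved \eqref{asymp}, with the stated uniformity, when $H^1(B_A)$ is replaced by $L^2(B_A)$. Since $|\beta_t|\lesssim1$, the bound \eqref{smooth} shows that the time averages of the squared $H^{3/2}(B_A)$ norm are uniformly bounded. The inequality $\|f\|^2_{H^1}\lesssim\|f\|_{L^2}^{2/3}\|f\|_{H^{3/2}}^{4/3}$ on $B_A$ and H\"older's inequality in time now give \eqref{asymp}.

Finally, a bounded nonnegative function whose time averages tend to zero tends to zero along a set of density one. We apply this to $\sum_{m\ge1}2^{-m}\min\{1,d_m(t)\}$. \qed

\section{Failure of asymptotic stability on cylinders}\label{sec4}

We prove Theorem \ref{th3}. The idea is that a surface wave carries more transverse momentum per unit energy than any small wave far from the interface. Constants depend on $L$.

Let $k_0=2\pi/L$, and let $k$ minimize $k+1/k$ over $k_0\mathbb N$. Denote the minimum by $c_*$. The set $\{s>0:|s-1/s|\le k_0\}$ is a closed interval of length $k_0$, so it meets $k_0\mathbb N$. Since $(s+1/s)^2=(s-1/s)^2+4$, it follows that
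\begin{equation}\label{cstar}
c_*\le\sqrt{k_0^2+4}.
\end{equation}

The transverse momentum $\mathcal P=\Im\int\bar\psi\psi_y$, integrated first in $y$, is conserved. Indeed, its flux in the $x$ direction is $2\Re(\bar\psi_x\psi_y)\in L^1$. We have $\|\phi'\|^2=\frac14$, $S_+\phi'=0$, and $\|S_-\phi'\|^2=\|2\phi^2\phi'\|^2=\frac16$. So for $\psi_0=\phi+\epsilon\phi'e^{iky}$,
\[
\mathcal P=\frac{kL}4\epsilon^2,\qquad\D=\Big(\frac{k^2}4+\frac1{12}\Big)L\epsilon^2+O(\epsilon^3),
\]
and therefore
\begin{equation}\label{gap}
c_*\mathcal P-\D=\frac L6\epsilon^2+O(\epsilon^3).
\end{equation}

Fix $t$ and apply Lemma \ref{lem2} with $B=\T_L$. Write $\psi-f=h=e^{i\vartheta}(u+iv)$, where $u$ and $v$ have mean zero in $y$. Then $\|h\|_{H^1}\lesssim\epsilon$, $f=e^{i\vartheta}\phi(\cdot-b)+O(\epsilon)$ uniformly, and $\mathcal P=2\int uv_y$. In the expansion of $\D(\psi)-\D(f)$, the terms linear in $h$ vanish. Dropping $\D(f)\ge0$ and $|h_x|^2$, we get
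\[
\D\ge\int\big[u_y^2+v_y^2+P_+(x-b)u^2+P_-(x-b)v^2\big]-C\epsilon^3 .
\]
Up to $O(e^{-2|x-b|})$, the pair $(P_+,P_-)$ equals $(1,1)$ for $x<b$ and $(4,0)$ for $x>b$. For a Fourier mode with wave number $\pm s$, $s\in k_0\mathbb N$, the definition of $c_*$ and \eqref{cstar} give
\[
(s^2+1)(|\hat u|^2+|\hat v|^2)\ge2c_*s|\hat u||\hat v|,\qquad(s^2+4)|\hat u|^2+s^2|\hat v|^2\ge2c_*s|\hat u||\hat v| .
\]
Hence
\[
\D\ge c_*\mathcal P-C\int e^{-2|x-b|}|h|^2-C\epsilon^3 .
\]
By \eqref{gap} and $\|h\|\lesssim\epsilon$, there are $A>2$ and $c>0$, independent of $t$ and of small $\epsilon$, such that $\|h\|_{L^2(|x-b|<A-1)}\ge c\epsilon$.

Flat kinks do not depend on $y$, so they are orthogonal to $h$ on each circle. This proves the bound in Theorem \ref{th3} when $|\beta-b|\le1$. When $|\beta-b|>1$, the modulus of $f$ differs from $\phi(\cdot-\beta)$ by a fixed amount on $|x-\beta|<1$, and the bound holds as well. \qed

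\appendix

\section{Proof of the well-posedness near the kink}\label{app}

For each $Y$ under consideration,
\begin{equation}\label{str}
\|e^{it\Delta}h\|_{L^4(0,1;L^\infty)}\lesssim\|h\|_{H^1}.
\end{equation}
For $n=0$, this is the Sobolev embedding. For $n=2$, it is contained in \cite[Lemmas 3.1 and 3.2]{CKSTT}. For $n=1$, it follows from $H^1(Y)\subset L^\infty(Y)$, Minkowski's inequality, and the one-dimensional Strichartz estimate $\|e^{it\partial_x^2}f\|_{L^4_tL^\infty_x}\lesssim\|f\|_{L^2}$ \cite[Section 2.3]{Caz}. The constant is uniform for $L\ge1$.

Let $\D(\psi_0)\le\epsilon^2$. Decompose $\psi_0$ by Proposition \ref{prop1}, and let $\Phi$ be the function $e^{i\alpha}\phi(\xi)$ written in the variables $(x,y)$. By \eqref{coer1},
\[
\|\Phi\|_{W^{2,\infty}}\lesssim1,\qquad\|\psi_0-\Phi\|_{H^1}+\|\Delta\Phi-W'(|\Phi|^2)\Phi\|_{H^1}\lesssim\epsilon .
\]
The function $h=\psi-\Phi$ must solve
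\[
ih_t-\Delta h=F(h):=\Delta\Phi-W'(|\Phi+h|^2)(\Phi+h).
\]
Here $F(h)-F(0)$ is a polynomial in $(h,\bar h)$ of degree five, with no constant term and with coefficients in $W^{1,\infty}$. Let $X=C([0,t_*],H^1)\cap L^4(0,t_*;L^\infty)$ with $t_*\le1$. By H\"older's inequality,
\[
\|F(h)-F(\tilde h)\|_{L^1H^1}\lesssim\big(t_*^{3/4}+\|h\|_X^4+\|\tilde h\|_X^4\big)\|h-\tilde h\|_X\qquad\text{if }\|h\|_X,\|\tilde h\|_X\le1 .
\]
By \eqref{str} and Minkowski's inequality, the Duhamel map is a contraction on a ball of radius $C\epsilon$ in $X$, provided that $t_*$ and $\epsilon$ are below fixed constants. Uniqueness in the class of Theorem \ref{th1} follows from Gronwall's inequality for the $L^2$ norm of a difference.

We have $\psi(t)\in\mathcal E$, since $h(t,\cdot,y)\in H^1(\R)$ for almost every $y$. Moreover, $\D(\Phi+h)=\|\nabla h\|^2+\mathcal N(h)$, where $\mathcal N$ is $C^1$ on $H^1$ with $\mathcal N'=-2F$. Since $F\in L^1H^1$ and $h_t\in L^\infty H^{-1}$, both terms can be differentiated in time:
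\[
\frac d{dt}\|\nabla h\|^2=2(i\nabla h,\nabla F),\qquad\frac d{dt}\mathcal N(h)=-2(F,h_t)=-2(\nabla F,i\nabla h).
\]
Thus $\D$ is conserved, and the construction can be repeated with the same $t_*$ in both time directions. The solution is global, and
\begin{equation}\label{local}
\sup_{t\in\R}\|\psi\|_{L^4(t,t+1;L^\infty)}\lesssim1 .
\end{equation}

Finally, let $Y=\R^n$. The local smoothing estimate \cite{CS} states that
\[
\|e^{it\Delta}h\|_{L^2(0,1;H^{3/2}(B))}\le C_A\|h\|_{H^1}
\]
for every ball $B$ of radius $A$. Together with the bound on $F$ in $L^1H^1$, it gives
\begin{equation}\label{smooth}
\sup_{t\in\R}\|\psi\|_{L^2(t,t+1;H^{3/2}(B))}\le C_A
\end{equation}
for all such balls and all solutions with $\D\le\epsilon_0^2$.

\end{document}
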